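\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\title[Beyond weak type for bilinear circular averages]{Beyond weak type for bilinear circular averages, and divergence of their multilinear analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wei proved that the bilinear circular average maps $L^1(\R)\times L^1(\R)$ into $L^{1/2,\infty}$ but not into $L^{1/2}$. We strengthen both statements. An $L^{1/2,1}$ estimate holds uniformly on every range of heights $[\Lambda,\Lambda^2]$. The Lorentz index $1$ and the polynomial length of this range are both optimal. Globally, the average need not belong to any $L^{1/2,s}$ with $s<\infty$. We also settle the $L^1$ endpoint for the $n$-linear spherical average on $\R$: for each $n\ge3$ there is an integrable function whose average is infinite at every point.
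\end{abstract}

\maketitle

\section{Introduction}

For $n\ge2$ and functions on $\R$, let
\[
\A_n(f_1,\dots,f_n)(x)=\int_{S^{n-1}}\prod_{j=1}^nf_j(x-\theta_j)\,d\theta,
\]
where $d\theta$ is surface measure. The case $\A=\A_2$ is the bilinear circular average. Write $\mu_H(\lambda)=|\{|H|>\lambda\}|$ and
\[
\|H\|_{L^{1/2,s}}^s=\int_0^\infty\bigl(\lambda\mu_H(\lambda)^2\bigr)^s\frac{d\lambda}{\lambda},
\qquad
\|H\|_{L^{1/2,\infty}}=\sup_{\lambda>0}\lambda\mu_H(\lambda)^2 .
\]
These spaces increase with $s$, and $L^{1/2,1/2}=L^{1/2}$.

\subsection*{Known results}
Bounds for $\A_n$ with Banach targets were studied by Oberlin \cite{O}, Bak and Shim \cite{BS}, and Shrivastava and Shuin \cite{SS}. Christ and Zhou \cite{CZ} proved that $\A:L^p\times L^q\to L^{pq/(p+q)}$ for $p,q>1$.

On $\R^d$ with $d\ge2$, the analogous average over $S^{nd-1}$ maps $(L^1)^n$ into $L^{1/n}$. This is due to Iosevich, Palsson and Sovine \cite{IPS} for $n=2$ and to Gao \cite{G} in general. Cen \cite{C} extended the bilinear case to closed hypersurfaces with nonvanishing curvature, again for $d\ge2$. Lee, Li, Wen and Wu \cite{LLWW} showed that the weak endpoint fails for the lacunary maximal operators, for all $n\ge2$ and $d\geq1$. That result does not decide the question for a single radius.

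For a single radius and $d=1$, the best endpoint result we know is that of Wei \cite{W}, which answers a question of Borges \cite{B}:
\[
\A:L^1\times L^1\to L^{1/2,\infty}\ \text{is bounded},\qquad
\A:L^1\times L^1\to L^{1/2}\ \text{is not}.
\]
The lower bound in Wei's example is $c|x|^{-2}\log^{-2}(1/|x|)$ on one side of $0$. It lies in $L^{1/2,s}$ for every $s>1/2$.

\subsection*{New results}
Our first theorem improves Wei's inequality.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ with the following property. Let $\|f\|_1,\|g\|_1\le1$ and $\mu=\mu_{\A(f,g)}$. Then
\begin{equation}\label{eq:window}
\int_\Lambda^{\Lambda^2}\mu(\lambda)^2\,d\lambda\le C\qquad(\Lambda\ge2).
\end{equation}
Moreover, for all $\lambda_0>0$ and $R\ge16$,
\begin{align}
\int_{\lambda_0}^{R\lambda_0}\mu(\lambda)^2\,d\lambda&\le C\log\log R,\label{eq:loglog}\\
\int_{\lambda_0}^{R\lambda_0}\mu(\lambda)\lambda^{-1/2}\,d\lambda&\le C\sqrt{\log R}.\label{eq:sqrt}
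\end{align}
\end{theorem}

The integrals in \eqref{eq:window} and \eqref{eq:loglog} are truncations of $\|\A(f,g)\|_{L^{1/2,1}}$. The one in \eqref{eq:sqrt} is a truncation of $2\int|\A(f,g)|^{1/2}$. Wei's inequality is equivalent to the case $R=16$ of \eqref{eq:loglog}. It bounds the three integrals only by $C\log\Lambda$, $C\log R$ and $C\log R$. For instance, \eqref{eq:window} forbids the singularities $|x|^{-2}\log^{-\gamma}(1/|x|)$ with $0\le\gamma<1$, all of which weak type allows.

The second theorem improves Wei's counterexample and addresses sharpness.

\begin{theorem}\label{thm:lower}
In each statement below, $f,g$ are nonnegative and compactly supported, $\|f\|_1,\|g\|_1\le1$, and $\mu=\mu_{\A(f,g)}$. The constants $c,\alpha_0>0$ are absolute.
\begin{enumerate}
\item[(a)] There are $f,g$ such that $\A(f,g)\notin L^{1/2,s}$ for every $s<\infty$.
\item[(b)] For every $\Lambda\ge2$ and $\alpha\ge\alpha_0$ there are $f,g$ with
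\[
\int_\Lambda^{\Lambda^\alpha}\mu(\lambda)^2\,d\lambda\ge c\,\frac{\log\alpha}{\log\log\alpha}.
\]
\item[(c)] For every large $R$ there are $f,g$ with $\lambda\mu(\lambda)^2\ge c/\log R$ for $1\le\lambda\le R$.
\end{enumerate}
\end{theorem}

By (b), the upper limit $\Lambda^2$ in \eqref{eq:window} can be replaced by a function $\omega(\Lambda)\geq\Lambda$ if and only if $\log\omega(\Lambda)/\log\Lambda$ is bounded. By (c), estimate \eqref{eq:sqrt} is sharp, and the $L^{1/2,s}$ analogue of \eqref{eq:window} is false for every $s<1$. Part (b) also shows that \eqref{eq:loglog} is sharp up to a factor $\log\log\log R$. We do not close this last gap.

The third theorem shows that no endpoint estimate survives for three or more functions.

\begin{theorem}\label{thm:multi}
Let $n\ge3$. There is a nonnegative Borel function $f\in L^1(\R)$ such that
\[
\A_n(f,\dots,f)(x)=\infty\qquad\text{for every }x\in\R .
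\]
One can arrange that $\int f\log^a(e+f)<\infty$ for all $0\le a<1/n$.
\end{theorem}

With \cite{G,IPS,W}, this completes the classification. \emph{For $n\ge2$, the $n$-linear spherical average on $\R^d$ maps $(L^1)^n$ into $L^{1/n,\infty}$ if and only if $d\ge2$ or $n=2$.}

Finally, we determine all Lebesgue bounds for $\A$ with target exponent below one. The positive part of this statement needs only the weak endpoint and standard arguments. Since $\A$ is symmetric, we may assume $p\le q$.

\begin{proposition}\label{prop:range}
Let $1\le p\le q\le\infty$ and $0<r<1$. Then $\A:L^p\times L^q\to L^{r,\infty}$ is bounded if and only if
\begin{equation}\label{eq:range}
\frac1r\le\frac1p+\frac1q\le1+\frac1{2r}.
\end{equation}
It is bounded into $L^r$ if and only if \eqref{eq:range} holds and $(p,r)\ne(1,q/2)$.
\end{proposition}

By positivity, all inputs may be taken nonnegative and Borel.

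\section{Coordinates and two examples}

Put
\[
u_x(t)=x-\sin t+(1-\cos t),\qquad v_x(t)=x-\sin t-(1-\cos t),
\]
\[
T(F,G)(x)=\int_{-\pi/2}^{\pi/2}F(u_x(t))\,G(v_x(t))\,dt .
\]
Let $f_\pm(u)=f((u\pm1)/\sqrt2)$. Parametrize the circle by the angle $t-\pi/4$, and substitute $t\mapsto\pi-t$ on the half where $\cos t<0$. This gives
\begin{equation}\label{eq:AT}
\A(f,g)(x/\sqrt2)=T(f_-,g_+)(x)+T(g_-,f_+)(x).
\end{equation}
Thus upper bounds for $T$ pass to $\A$. Conversely, given $F,G$ of integral one, define $f,g$ by $f_-=F$ and $g_+=G$. Then $\|f\|_1,\|g\|_1\le1$ and $\mu_{\A(f,g)}\ge2^{-1/2}\mu_{T(F,G)}$. So it suffices to prove Theorem~\ref{thm:lower} for $T$.

The map $(x,t)\mapsto(u_x(t),v_x(t))$ has Jacobian $2|\sin t|$ and is injective for each sign of $t$. Hence, for $\Phi\ge0$,
\begin{equation}\label{eq:cov}
\int_\R\int_{-\pi/2}^{\pi/2}\Phi(x,u_x(t),v_x(t))\,dt\,dx
=\sum_\pm\iint_{0<u-v<2}\Phi\Bigl(\frac{u+v}2\pm\sigma,u,v\Bigr)\frac{du\,dv}{2\sigma},
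\end{equation}
where $\sigma=\sqrt{(u-v)-(u-v)^2/4}\ge\sqrt{(u-v)/2}$. Also,
\begin{equation}\label{eq:speed}
u_x'(t)\le-\tfrac12,\qquad v_x'(t)\le-\tfrac12\qquad(|t|\le\tfrac14).
\end{equation}

For an interval $J$ with centre $z$ and length $\ell$, let $J^-$ and $J^+$ be its left and right halves, and put
\[
X_J=\bigl[z+\tfrac12\sqrt\ell,\ z+\tfrac34\sqrt\ell\bigr].
\]

\begin{lemma}\label{lem:geom}
\textup{(i)} If $\ell=|J|\le1/100$ and $x\in X_J$, then
\[
|\{t\in[0,\tfrac14]:u_x(t)\in J^+,\ v_x(t)\in J^-\}|\ge\ell/10 .
\]
\textup{(ii)} If $0<4\sqrt\varepsilon\le x\le1/10$, then
\[
|\{t\in[0,\tfrac14]:\varepsilon\le u_x(t)\le4x^2,\ -\varepsilon\le v_x(t)\le0\}|\ge\varepsilon/2 .
\]
\end{lemma}

\begin{proof}
(i) The $t\in[0,1/4]$ with $|x-z-\sin t|\le\ell/20$ form an interval of length at least $\ell/10$. On it, $0.49\sqrt\ell\le\sin t\le0.76\sqrt\ell$. Therefore $1-\cos t=\sin^2t/(1+\cos t)$ lies in $[0.12\ell,0.3\ell]$. So $u_x(t)-z$ and $z-v_x(t)$ both lie in $[0.07\ell,0.35\ell]$.

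(ii) The function $\phi(t)=\sin t+1-\cos t$ satisfies $1\le\phi'\le2$ on $[0,1/4]$. So $\phi(t)\in[x,x+\varepsilon]$ on a subinterval of $[x/2,2x]$ of length at least $\varepsilon/2$. There $v_x(t)\in[-\varepsilon,0]$, and $u_x(t)=v_x(t)+2(1-\cos t)$ lies between $x^2/8-\varepsilon\ge\varepsilon$ and $4x^2$.
\end{proof}

Let $1\le q<\infty$, $L=\log(1/\varepsilon)$, $F(u)=(Lu)^{-1/q}\1_{[\varepsilon,1]}(u)$ and $G=\varepsilon^{-1}\1_{[-\varepsilon,0]}$. Then $\|F\|_q=\|G\|_1=1$, and (ii) gives
\begin{equation}\label{eq:spike}
T(F,G)(x)\ge\tfrac12(4Lx^2)^{-1/q}\qquad(4\sqrt\varepsilon\le x\le\tfrac1{10}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
Take $q=1$ and $\varepsilon=R^{-2}$. For large $R$ and $1\le\lambda\le R$ we have $8\sqrt\varepsilon\le(8L\lambda)^{-1/2}\le1/10$. By \eqref{eq:spike}, $\mu_{T(F,G)}(\lambda)\ge\frac12(8L\lambda)^{-1/2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

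As in \cite{W}, we remove a set where an input has large averages, and we separate near from far pairs. The new point is a weighted estimate for the near pairs. It controls all heights at once.

\begin{lemma}\label{lem:dec}
Let $\|F\|_1,\|G\|_1\le1$ and $\beta>0$. There is a function $\nu\ge0$ with $\|\nu\|_{L^2(0,\infty)}\le4$ such that
\[
\mu_{T(F,G)}(\lambda)\le\frac2\beta+\nu(\lambda/2)+\frac{6\sqrt\beta}{\lambda}\qquad\text{for all }\lambda>0 .
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the union of the bounded open intervals on which the mean of $G$ exceeds $\beta$. The Hardy--Littlewood maximal inequality gives $|\Omega|\le2/\beta$. For each component $I$ of $\Omega$ put
\[
N_I=\1_{\R\setminus I}\,T(F\1_I,G\1_I),\qquad N=\sum_IN_I .
\]
Let $P(x)$ be the part of the integral $T(F,G)(x)$ where $u_x(t)$ and $v_x(t)$ do not lie in a common component of $\Omega$. Then $T(F,G)=N+P$ outside $\Omega$.

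\emph{Near pairs.} If $u,v\in I$, then $\dist(\frac{u+v}2\pm\sigma,I)\le\sigma$. So this weight cancels the singular factor in \eqref{eq:cov}:
\[
\int\dist(x,I)N_I(x)\,dx\le\int_IF\int_IG .
\]
Every measurable $E\subset\R\setminus I$ satisfies $\int_E\dist(x,I)\,dx\ge|E|^2/4$. Apply this to $E=\{N_I>\lambda\}$ and integrate in $\lambda$. We get
\[
\|\mu_{N_I}\|_{L^2(0,\infty)}^2\le4\int_IF\int_IG .
\]
Since $\min(\cdot,\lambda)$ is subadditive,
\[
\mu_N(\lambda)\le\frac1\lambda\int\min(N,\lambda)\le\sum_I\frac1\lambda\int_0^\lambda\mu_{N_I}(s)\,ds .
\]
Hardy's inequality in $L^2$ and Cauchy--Schwarz now give
\[
\|\mu_N\|_2\le2\sum_I\|\mu_{N_I}\|_2\le4\sum_I\Bigl(\int_IF\int_IG\Bigr)^{1/2}\le4 .
\]

\emph{Far pairs.} Fix $u$. Let $V_u$ be the set of $v<u$ that do not share a component of $\Omega$ with $u$. If $V_u$ meets $[u-h,u]$, then this interval contains a point outside $\Omega$, and so $\int_{u-h}^uG\le\beta h$. Using $(u-v)^{-1/2}=\frac12\int_{u-v}^\infty h^{-3/2}dh$, we obtain
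\[
\int_{V_u}\frac{G(v)}{\sqrt{u-v}}\,dv\le\frac12\int_0^\infty\min(\beta h,1)\,h^{-3/2}\,dh=2\sqrt\beta .
\]
By \eqref{eq:cov}, $\|P\|_1\le2\sqrt{2\beta}\le3\sqrt\beta$. Take $\nu=\mu_N$ and apply Chebyshev's inequality to $P$ at height $\lambda/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By \eqref{eq:AT}, $\mu(\lambda)$ is at most a sum of two terms $\mu_{T(F,G)}(\lambda/4)$ with $\|F\|_1,\|G\|_1\le1$. Lemma~\ref{lem:dec} with $\beta=\Lambda$ bounds each of them by
\[
2\Lambda^{-1}+\nu(\lambda/8)+24\sqrt\Lambda\,\lambda^{-1}.
\]
Each summand has norm $O(1)$ in $L^2([\Lambda,\Lambda^2])$. This proves \eqref{eq:window}.

Next suppose that a function $\mu$ satisfies \eqref{eq:window} and also $0\le\mu\le1$. Put $b=\max(\lambda_0,R)$. The interval $[\lambda_0,R\lambda_0]$ is covered by
\[
(0,2],\qquad[2^{2^j},2^{2^{j+1}}]\quad(0\le j\le\log_2\log_2R),\qquad[b,Rb]\subset[b,b^2].
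\]
The integral of $\mu^2$ over each piece is $O(1)$, which gives \eqref{eq:loglog}. The integral of $\mu(\lambda)\lambda^{-1/2}$ over the first piece is $O(1)$. Over the others it is $O(2^{j/2})$ and $O(\sqrt{\log R})$, by Cauchy--Schwarz. Summing gives \eqref{eq:sqrt}.

To remove the assumption $\mu\le1$, we localize as in \cite{IPS}. For $Q=[k,k+1)$, $k\in\mathbb Z$, put $m_Q=\int_{3Q}f\int_{3Q}g$. Then $\sum_Qm_Q^{1/2}\le3$. When $m_Q>0$, let $\mu_Q$ be the distribution function of $m_Q^{-1}\1_Q\,\A(f\1_{3Q},g\1_{3Q})$. It is at most $1$ and satisfies \eqref{eq:window}. Hence it satisfies \eqref{eq:loglog} and \eqref{eq:sqrt} for every $\lambda_0$. Moreover,
\[
\mu(\lambda)=\sum_{m_Q>0}\mu_Q(\lambda/m_Q).
\]
By a change of variable, the term indexed by $Q$ has $L^2([\lambda_0,R\lambda_0])$ norm at most $Cm_Q^{1/2}\sqrt{\log\log R}$. It contributes at most $Cm_Q^{1/2}\sqrt{\log R}$ to \eqref{eq:sqrt}. The triangle inequality finishes the proof.
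\end{proof}

\section{Saturating the weak bound at many heights}

Parts (a) and (b) of Theorem~\ref{thm:lower} need one function that is nearly extremal for the weak inequality at many heights. Adding $K$ separate examples does not work, because each would receive only $1/K$ of the mass. We must reuse the same mass at every height.

\begin{proposition}\label{prop:random}
Let $K\ge1$ be an integer and $m=8K$. Let $H_1\ge16$ be a power of $2$, and put $H_{k+1}=H_k^{3m+3}$. There is a step function $F\ge0$, supported in $[0,1]$ and of integral one, such that
\[
\sum_{j=1}^KH_j\,\bigl|\{T(F,F)\ge H_j^2/20\}\bigr|\ge K/16 .
\]
\end{proposition}

We concentrate the mass repeatedly on short random intervals. Random colours make two interacting pieces concentrate at very different scales, and this preserves the earlier heights. Random labels on a tree also appear, for a different purpose, in \cite{LLWW}.

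\begin{proof}
\emph{Step 1: the construction.} Generation $k$ is a finite family $\mathcal J_k$ of disjoint dyadic intervals. Each $J\in\mathcal J_k$ has a mass $a_J$, which is an integer power of $2$, and the masses sum to one. Put $F_k=\sum_{J\in\mathcal J_k}a_J|J|^{-1}\1_J$. We maintain
\begin{equation}\label{eq:inv}
F_k\le H_{k+1}/16,\qquad a_J\ge1/H_{k+1}\quad(J\in\mathcal J_k).
\end{equation}
Generation $0$ is $[0,1)$ with mass one. Stage $k\ge1$ has two parts.

First, give each half of each interval of $\mathcal J_{k-1}$ an independent uniform colour in $\{1,\dots,m\}$. Cut a half of colour $c$ into equal intervals $\Delta$ of $F_{k-1}$-mass $a_\Delta=H_k^{-3c}$. We call these \emph{cells} of colour $c$. By \eqref{eq:inv} this is possible, and
\[
|\Delta|\ge16\sqrt{\ell_\Delta},\qquad\text{where }\ell_\Delta=(a_\Delta/H_k)^2\le1/256 .
\]

Second, independently in each cell $\Delta$, choose uniformly one dyadic subinterval $J$ of length $\ell_\Delta$, and give it mass $a_\Delta$. These intervals form $\mathcal J_k$. On $J$ we have $F_k=H_k^2/a_\Delta\le H_k^{3m+2}$, so \eqref{eq:inv} persists.

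Call $J$ \emph{good} if $X_J\subset\Delta$. This fails only if $J$ lies within $\sqrt{\ell_\Delta}$ of the right endpoint of $\Delta$, which has probability at most $1/16$. The sets $X_J$ for good $J\in\mathcal J_k$ are disjoint, and $|X_J|=a_J/(4H_k)$. Hence
\begin{equation}\label{eq:good}
\E\sum_{J\in\mathcal J_k\text{ good}}|X_J|\ge\frac1{8H_k}.
\end{equation}

\emph{Step 2: earlier heights persist.} Fix $1\le j\le K$ and condition on stages $1,\dots,j$. Fix $J\in\mathcal J_j$ and $x\in X_J$. We claim that
\begin{equation}\label{eq:persist}
\mathbb P\bigl(T(F_K,F_K)(x)\ge H_j^2/20\bigr)\ge\tfrac12 .
\end{equation}

Let $S_j$ be the set in Lemma~\ref{lem:geom}(i). For $k>j$, let $S_k$ consist of those $t\in S_{k-1}$ for which $u_x(t)$ and $v_x(t)$ lie in stage-$k$ cells of different colours. Define
\[
\B_k(\phi,\psi)=\int_{S_k}\phi(u_x(t))\psi(v_x(t))\,dt,\qquad
Y_k=\B_k(F_k,F_k),\qquad Y_k'=\B_k(F_{k-1},F_{k-1}).
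\]
Then $T(F_K,F_K)(x)\ge Y_K$. Lemma~\ref{lem:geom}(i) gives $Y_j\ge a_J^2/(10|J|)=H_j^2/10\ge1$.

Let $k>j$, and suppose that $t\in S_{k-1}$ contributes to $Y_{k-1}$. Since $u_x(t)\in J^+$ and $v_x(t)\in J^-$, these two points lie in distinct halves of intervals of $\mathcal J_{k-1}$. Their colours agree with probability $1/m$. Thus
\begin{equation}\label{eq:colour}
Y_k'\le Y_{k-1},\qquad\E(Y_{k-1}-Y_k')=m^{-1}\E Y_{k-1}.
\end{equation}

Now condition also on all stages before $k$ and on the colours of stage $k$. Write $\E'$ for this conditional expectation. The functions $W_\Delta=F_k\1_\Delta$ are independent, and $\E'W_\Delta=F_{k-1}\1_\Delta$. Put $Z_\Delta=W_\Delta-\E'W_\Delta$. With $\Delta$ ranging over the cells in $J^+$ and $\Delta'$ over those in $J^-$,
\[
Y_k-Y_k'=\sum_\Delta\B_k(Z_\Delta,F_{k-1})+\sum_{\Delta'}\B_k(F_{k-1},Z_{\Delta'})+\sum_{\Delta,\Delta'}\B_k(Z_\Delta,Z_{\Delta'}).
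\]
This is a Hoeffding decomposition. All terms have mean zero, so $\E'Y_k=Y_k'$. Distinct terms are orthogonal, because some cell's variable occurs in exactly one of them. Centring in one independent variable does not increase a second moment. Therefore
\[
\E'(Y_k-Y_k')^2\le\sum_\Delta\E'\B_k(W_\Delta,F_{k-1})^2+\sum_{\Delta'}\E'\B_k(F_{k-1},W_{\Delta'})^2+\sum_{\Delta,\Delta'}\E'\B_k(W_\Delta,W_{\Delta'})^2 .
\]

Each quantity being squared lies in $[0,2/H_k]$. Indeed, \eqref{eq:speed} and \eqref{eq:inv} give $\B_k(W_\Delta,F_{k-1})\le2a_\Delta H_k\le2H_k^{-2}$, and likewise in the second sum. A term of the third sum vanishes unless the two colours differ. In that case \eqref{eq:speed} gives
\[
\B_k(W_\Delta,W_{\Delta'})\le2H_k^2\min\Bigl(\frac{a_\Delta}{a_{\Delta'}},\frac{a_{\Delta'}}{a_\Delta}\Bigr)\le\frac2{H_k}.
\]
Without the squares, each of the three sums equals $Y_k'$. So $\E'(Y_k-Y_k')^2\le6Y_k'/H_k$.

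By \eqref{eq:colour} and induction, $\E Y_k=\E Y_k'\le Y_j$. Since $Y_j\ge1$ and $H_2\ge16^{27}$, we obtain
\[
\E|Y_K-Y_j|\le\sum_{k=j+1}^K\Bigl(\frac{Y_j}m+\Bigl(\frac{6Y_j}{H_k}\Bigr)^{1/2}\Bigr)\le\frac{Y_j}8+\frac{Y_j}8 .
\]
By Markov's inequality, $Y_K\ge Y_j/2$ with probability at least $1/2$. This proves \eqref{eq:persist}.

\emph{Step 3: conclusion.} Integrate \eqref{eq:persist} over the disjoint sets $X_J$, for good $J\in\mathcal J_j$, and use \eqref{eq:good}. This gives
\[
\E\,\bigl|\{T(F_K,F_K)\ge H_j^2/20\}\bigr|\ge\frac1{16H_j}.
\]
Multiply by $H_j$ and sum over $j$. Some realization $F=F_K$ is at least as large as the mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a) and (b)]
Let $F$ be as in Proposition~\ref{prop:random}, and let $s\ge1$. Integrate over the disjoint intervals $[H_j^2/40,H_j^2/20)$ and apply Jensen's inequality in $j$. This gives
\begin{equation}\label{eq:K}
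\int_{H_1^2/40}^{H_K^2}\bigl(\lambda\mu_{T(F,F)}(\lambda)^2\bigr)^s\frac{d\lambda}\lambda\ge c_sK,\qquad c_s=40^{-s}16^{-2s}\log2 .
\end{equation}

For (b), let $H_1$ be the power of $2$ in $[8\Lambda,16\Lambda)$. Then $H_1^2/40\ge\Lambda$ and $H_1\le\Lambda^5$. Since $3m+3\le27K$, we have $H_K^2\le\Lambda^{(27K)^K}$. Take the largest $K$ with $(27K)^K\le\alpha$, and use \eqref{eq:K} with $s=1$.

For (a), let $F^{(i)}$ correspond to $K=2^{i^2}$ and $H_1=16$. Put $F=\sum_{i\ge1}2^{-i}F^{(i)}$. For every $s\ge1$ and every $i$, \eqref{eq:K} gives
\[
\|T(F,F)\|_{L^{1/2,s}}\ge4^{-i}\bigl(c_s2^{i^2}\bigr)^{1/s}.
\]
So this quasinorm is infinite. The case $s<1$ follows by inclusion.
\end{proof}

\section{Three or more functions}

Fix $n\ge3$ and let $\mathbf e=(1,\dots,1)\in\R^n$. Constants in this section depend only on $n$. Theorem~\ref{thm:multi} follows from a covering statement.

\begin{proposition}\label{prop:grid}
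There are a compact interval $I$ of positive length and a constant $C$ with the following property. For every large integer $D$ there are $\delta\in[e^{-CD},1]$ and finite sets $A_1,\dots,A_n\subset\R$ such that
\[
\prod_{j=1}^n\#A_j\le C\,\frac{(\log D)^2}{D}\,\delta^{-2},
\]
and, for every $x\in I$, the unit sphere centred at $x\mathbf e$ passes within distance $C\delta^2$ of $A_1\times\dots\times A_n$.
\end{proposition}

\begin{proof}
\emph{Step 1: points of tangency.} For $(x,w)$ near $(0,0)$, define $\rho(x,w)>0$ by
\[
2\rho^2=1-\tfrac12\bigl((n-2)x-w\bigr)^2-(x-w)^2-(n-3)x^2 .
\]
Put
\[
U_\pm(x,w)=\frac{nx-w}2\pm\rho(x,w),\qquad p(x,w)=\bigl(U_+(x,w),U_-(x,w),w,0,\dots,0\bigr)\in\R^n .
\]
Then $p(x,w)-x\mathbf e$ is a unit vector orthogonal to $\mathbf e$. Consequently
\begin{equation}\label{eq:tangent}
|p(x',w)-x\mathbf e|^2=1+n(x-x')^2 .
\end{equation}
With $\kappa=ny/(2\rho(y,0))$, differentiation gives
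\[
\partial_xU_\pm(y,0)=\frac{n\mp(n-2)\kappa}2,\qquad\partial_wU_\pm(y,0)=\frac{-1\pm\kappa}2 .
\]
By the implicit function theorem there are smooth functions $\xi,\eta$ near the origin, with $\xi(y,0)=\eta(y,0)=y$, such that
\begin{equation}\label{eq:xieta}
p(\xi(y,w),w)=\bigl(U_+(y,0),\ U_-(\eta(y,w),0),\ w,\ 0,\dots,0\bigr).
\end{equation}
Expand them as
\[
\xi(y,w)=y+wS(y)+O(w^2),\qquad\eta(y,w)=y+wP(y)+w^2Q(y)+O(|w|^3).
\]
Differentiating \eqref{eq:xieta} in $w$ at $w=0$ gives
\[
S=\frac{1-\kappa}{n-(n-2)\kappa},\qquad P=\frac{-4\kappa}{n^2-(n-2)^2\kappa^2}.
\]
Thus $S(0)\ne0$ and $P(0)=0$, while $P(y)\ne0$ for small $y>0$. Fix a compact interval $I_0\subset(0,1)$ of positive length close to $0$, and constants $c_0\in(0,1)$ and $\Gamma\ge2$, such that
\[
|P|\ge c_0,\qquad2\le|S/P|\le\Gamma\qquad\text{on }I_0 .
\]
Let $I$ be the middle half of $I_0$.

\emph{Step 2: a cube of near-incidences.} The maps $\eta(\cdot,w)$ commute up to third-order errors. This lets us imitate the classical hypercube construction of point sets with many unit distances. Put
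\[
B=2\Gamma+3,\qquad w_k=B^{k-4D}\quad(1\le k\le D),\qquad\ell=B^{-3D},\qquad\delta=c_0B^{-4D}.
\]
Then $\sum_kw_k\le2\ell$. For large $D$ we also have $\ell^2\le\delta$ and $\ell^3\le\delta^2$.

For $\omega\in\{0,1\}^D$ let $s_\omega=\sum_k\omega_kw_k$ and $q_\omega=\sum_k\omega_kw_k^2$. For $y\in I_0$ define
\[
y_\omega=y+s_\omega P(y)+\tfrac12(s_\omega^2-q_\omega)P(y)P'(y)+q_\omega Q(y).
\]
An \emph{edge} is a pair $(\omega,k)$ with $\omega_k=0$. There are $M=D2^{D-1}$ edges. Given an edge, let $\omega'$ be $\omega$ with its $k$th entry changed to $1$. Taylor's formula gives, with constants independent of $D$,
\begin{align}
\eta(y_\omega,w_k)&=y_\omega+w_kP(y)+w_ks_\omega P(y)P'(y)+w_k^2Q(y)+O(\ell^3)=y_{\omega'}+O(\delta^2),\label{eq:eta}\\
\xi(y_\omega,w_k)&=y+\tau_{\omega,k}(y)+O(\ell^2),\qquad\text{where }\tau_{\omega,k}=s_\omega P+w_kS.\label{eq:xi}
\end{align}

At each point of $I_0$, the $M$ numbers $\tau_{\omega,k}$ are more than $2\delta$ apart. To see this, write $\tau_{\omega,k}=P\sum_id_iw_i$, with digits $d_i=\omega_i$ for $i\ne k$ and $d_k=S/P$. Distinct edges have distinct digit strings. Distinct digits differ by at least $1$ and at most $\Gamma+1$. If $i$ is the last place where two strings differ, the two values of $\tau$ therefore differ by at least
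\[
c_0w_i\Bigl(1-\frac{\Gamma+1}{B-1}\Bigr)=\frac{c_0w_i}2\ge\frac{B\delta}2>2\delta .
\]

\emph{Step 3: covering $I$.} Let $\mathcal X\subset I$ be a $\delta$-net with $O(1/\delta)$ points. Say that $y$ \emph{serves} $x\in\mathcal X$ if $|y+\tau_{\omega,k}(x)-x|\le\delta$ for some edge. For fixed $x$, these $y$ form $M$ disjoint intervals of length $2\delta$. They lie within $O(\ell)$ of $x$, hence in $I_0$ when $D$ is large. In particular $M\delta\le1$. If $y$ serves $x$ through the edge $(\omega,k)$, then $\tau_{\omega,k}(y)=\tau_{\omega,k}(x)+O(\ell^2)$. So \eqref{eq:xi} gives
\begin{equation}\label{eq:served}
\xi(y_\omega,w_k)=x+O(\delta).
\end{equation}

Choose $N=\lceil(\log D)/(M\delta)\rceil$ independent uniform points of $I_0$. A given $x\in\mathcal X$ is served by none of them with probability at most $(1-M\delta)^N\le1/D$. Fix a choice that leaves $O(1/(D\delta))$ points of $\mathcal X$ unserved.

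Let $Y$ consist of the unserved points together with all $y_\omega$, where $y$ is a chosen point and $\omega\in\{0,1\}^D$. Then
\[
\#Y\le2^DN+O\Bigl(\frac1{D\delta}\Bigr)=O\Bigl(\frac{\log D}{D\delta}\Bigr).
\]
Take
\[
A_1=U_+(Y,0),\quad A_2=U_-(Y,0),\quad A_3=\{0,w_1,\dots,w_D\},\quad A_j=\{0\}\ \ (j>3).
\]
These sets satisfy the cardinality bound.

If $x\in\mathcal X$ is unserved, then $p(x,0)\in\prod_jA_j$. If it is served, then \eqref{eq:xieta}, \eqref{eq:eta} and \eqref{eq:served} give $x'=x+O(\delta)$ such that $p(x',w_k)$ is within $O(\delta^2)$ of $\prod_jA_j$. Since $\mathcal X$ is a $\delta$-net, for every $x\in I$ some point $p(x',w)$ with $x'=x+O(\delta)$ is within $O(\delta^2)$ of $\prod_jA_j$. By \eqref{eq:tangent}, this point is also within $O(\delta^2)$ of the unit sphere centred at $x\mathbf e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
With the notation of Proposition~\ref{prop:grid}, put
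\[
E_j=A_j+[-(C+1)\delta^2,(C+1)\delta^2],\qquad\varphi_D=\sum_{j=1}^n|E_j|^{-1}\1_{E_j}.
\]
For $x\in I$, the product $\prod_jE_j$ contains a cap of radius $\delta^2$ on the unit sphere centred at $x\mathbf e$. Hence
\[
\A_n(\varphi_D,\dots,\varphi_D)(x)\gtrsim\frac{\delta^{2(n-1)}}{\delta^{2n}\prod_j\#A_j}\gtrsim\frac D{(\log D)^2}\qquad(x\in I).
\]
Also $\int\varphi_D=n$ and $\varphi_D\le ne^{2CD}$. So $\varphi_D$ has norm $O(D^a)$ in the Orlicz space $L\log^aL$, for $0\le a\le1$. For a large $i_0$ define
\[
f(x)=\sum_{z\in\mathbb Z}\sum_{i\ge i_0}2^{-|z|}\,i\,2^{-i/n}\,\varphi_{2^i}(x-z|I|).
\]
The series converges in $L\log^aL$ for every $0\le a<1/n$. On $I+z|I|$ we have $\A_n(f,\dots,f)\gtrsim2^{-n|z|}i^{n-2}$ for every $i\ge i_0$, so the average is infinite there. These intervals cover $\R$.
\end{proof}

The coordinate projections of surface measure are absolutely continuous. So changing $f$ on a null set does not change its average at any point.

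\section{Proof of Proposition~\ref{prop:range}}

\emph{Necessity.} Indicators of long intervals give the first inequality in \eqref{eq:range}. By Lemma~\ref{lem:geom}(i), $T(\1_J,\1_J)\ge|J|/10$ on a set of measure $|J|^{1/2}/4$. Letting $|J|\to0$ gives the second. The functions in \eqref{eq:spike} satisfy $\int T(F,G)^{q/2}\gtrsim L^{1/2}\to\infty$. So strong type fails when $(p,r)=(1,q/2)$.

\emph{Sufficiency.} Assume \eqref{eq:range}, and put $\gamma=1/p+1/q-1$. Then $0<\gamma\le1/(2r)$ and $q<\infty$. For the unit intervals $Q=[k,k+1)$, H\"older's inequality gives
\[
\sum_Q\|f\1_{3Q}\|_p^r\|g\1_{3Q}\|_q^r\lesssim\|f\|_p^r\|g\|_q^r .
\]
So it suffices to estimate $T(F,G)$ with the inputs and the output restricted to intervals of fixed length. The argument below is symmetric in $F$ and $G$. By \eqref{eq:cov}, the part $|t|>1/4$ of $T$ maps $L^1\times L^1$ into $L^1$, which is enough. Let $T_0$ be the part $|t|\le1/4$.

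We follow O'Neil's proof of his convolution inequality \cite{ON}. Let $F^*$ be the decreasing rearrangement of $F$, and let $F^{**}(s)=s^{-1}\int_0^sF^*$. Fix $s>0$. Write $F=F_0+F_1$ with $F_0=\min(F,F^*(s))$, so that $\|F_1\|_1\le sF^{**}(s)$. Split $G$ in the same way.

By the weak endpoint, $T_0(F_1,G_1)\lesssim sF^{**}(s)G^{**}(s)$ outside a set of measure $\sqrt s$. By \eqref{eq:speed}, the two mixed terms satisfy this bound everywhere. By \eqref{eq:speed} and the Hardy--Littlewood rearrangement inequality,
\[
T_0(F_0,G_0)\le2\int_0^\infty F_0^*G_0^*=2sF^*(s)G^*(s)+2\int_s^\infty F^*G^* .
\]
Taking $s=2^k$, we conclude that
\[
T_0(F,G)^*(2^{k/2})\lesssim\sum_{i\ge k}2^{-i\gamma}b_i,\qquad b_i=2^{i/p}F^{**}(2^i)\cdot2^{i/q}G^{**}(2^i).
\]
Since $b_i\le\|F\|_p\|G\|_q$, the operator $T_0$ is bounded into $L^{1/(2\gamma),\infty}$. On a bounded interval this gives weak type for $r\le1/(2\gamma)$ and strong type for $r<1/(2\gamma)$.

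It remains to treat $r=1/(2\gamma)$ with $p>1$. By Hardy's inequality, the two factors of $b_i$ have norms $O(\|F\|_p)$ in $\ell^p$ and $O(\|G\|_q)$ in $\ell^q$. Since $r<1$ and $1/r\le1/p+1/q$,
\[
\|T_0(F,G)\|_r^r\lesssim\sum_k\sum_{i\ge k}2^{(k-i)/2}b_i^r\lesssim\sum_ib_i^r\lesssim\|F\|_p^r\|G\|_q^r .
\]
This completes the proof.\qed

\end{document}
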